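\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\sH}{\mathsf H}
\newcommand{\sI}{\mathsf I}
\newcommand{\sV}{\mathsf V}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sR}{\mathsf R}
\newcommand{\sx}{\mathsf x}
\newcommand{\D}{\mathsf D}
\newcommand{\A}{\mathcal A}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\nrm}[2]{\|#1\|_{#2}}

\title{Optimal asymmetry terms in weighted Euclidean\\ logarithmic Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dolbeault and Zuniga determined the power weights for which the \emph{Weighted Logarithmic Sobolev} (WLS) inequality has radial optimal functions. We prove a stronger inequality, valid on both sides of the Felli \& Schneider curve: the deficit, computed with the radial constant, is bounded from below by a multiple of the entropy of the function relative to its spherical average. In dimension $d\ge3$ we find the best multiple for all admissible weights. It is an optimal stability constant in the symmetry range and an optimal correction in the symmetry breaking range. If $d=2$, the same formula holds in the whole symmetry breaking range and in part of the symmetry range, but not everywhere. As a consequence, for all $d\ge2$ and all admissible weights, we obtain the optimal constant in the Gaussian form of (WLS) and the optimal entropy decay rate of the weighted heat flow. The main tool is a sharp inequality on the sphere between Fisher information, varentropy and entropy.
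\end{abstract}

\section{Introduction and main results}\label{Sec:Intro}

A functional inequality with rotation invariant weights need not have radial optimal functions. Once the threshold of \emph{symmetry breaking} is known, two quantitative questions remain. Where symmetry holds, how much does a departure from symmetry cost? Where it is broken, how much can be gained? In this article we show that, for logarithmic Sobolev inequalities with power weights, a single inequality with an explicit optimal constant answers both questions.

\medskip Let $d\ge2$ and
\begin{equation}\label{Range}
\gamma-2<\beta<\frac{d-2}d\,\gamma\,,\qquad\alpha:=1+\frac{\beta-\gamma}2\,,\qquad n:=\frac{d-\gamma}\alpha\,.
\end{equation}
The condition on $(\beta,\gamma)$ means exactly that $\alpha>0$ and $n>d$. We write $\nrm f{2,\gamma}^2=\int_{\R^d}f^2\,|x|^{-\gamma}dx$ and denote by $\mathrm H^1_{\beta,\gamma}$ the space of the real functions $f\in\mathrm H^1_{\rm loc}(\R^d\setminus\{0\})$ for which $\nrm f{2,\gamma}$ and $\nrm{\nabla f}{2,\beta}$ are finite. The \emph{weighted logarithmic Sobolev inequality}, with optimal constant $\mathscr C_{\beta,\gamma}$, is
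\begin{equation}\label{WLS}\tag{WLS}
\int_{\R^d}f^2\log(f^2)\,|x|^{-\gamma}dx\le\mathscr C_{\beta,\gamma}+\frac n2\,\log\nrm{\nabla f}{2,\beta}^2\quad\mbox{if}\quad\nrm f{2,\gamma}=1\,.
\end{equation}
Let $f_\star(x)=c_\star\,e^{-|x|^{2\alpha}/4}$, with $c_\star>0$ such that $\nrm{f_\star}{2,\gamma}=1$. The constant which gives equality for $f_\star$ is
\[
\mathscr C^\star_{\beta,\gamma}=\log c_\star^2-\frac n2\,\log\frac{n\,e\,\alpha^2}4=\log\left(\Big(\frac2{n\,e}\Big)^{\frac n2}\frac{\Gamma(d/2)}{\alpha^{n-1}\,\pi^{d/2}\,\Gamma(n/2)}\right).
\]
According to J.~Dolbeault and A.~Zuniga~\cite[Theorem~1]{DZ}, the two constants are equal if and only if $\alpha\le\alpha_{\rm FS}:=\sqrt{(d-1)/(n-1)}$, and the optimal functions are then generated by $f_\star$.

For $\nrm f{2,\gamma}=1$, we define the \emph{deficit} and the \emph{asymmetry} by
\begin{align*}
\delta[f]&:=\mathscr C^\star_{\beta,\gamma}+\frac n2\,\log\nrm{\nabla f}{2,\beta}^2-\int_{\R^d}f^2\log(f^2)\,|x|^{-\gamma}dx\ \in(-\infty,+\infty]\,,\\
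\A[f]&:=\int_{\R^d}f^2\log\big(f^2/\bar f^{\,2}\big)\,|x|^{-\gamma}dx\ \in[0,+\infty]\,,\qquad\bar f(x):=\Big(\int_{\Sp^{d-1}}f(|x|\,\omega)^2\,d\omega\Big)^{1/2},
\end{align*}
where $d\omega$ is the uniform probability measure. Both are invariant under the scalings which preserve $\nrm f{2,\gamma}$, and $\A[f]=0$ if and only if $|f|$ is radial. Our subject is the inequality
\begin{equation}\label{Main}\tag{WLS$_\lambda$}
\delta[f]\ge(\lambda-1)\,\A[f]\qquad\forall\,f\in\mathrm H^1_{\beta,\gamma}\ \mbox{ such that }\ \nrm f{2,\gamma}=1\,,
\end{equation}
with the convention $0\cdot\infty=0$. Let $\ell$ be the positive root of $\alpha^2\,\ell\,(\ell+n-2)=d-1$, that is,
\[
\ell=\frac{\sqrt{(d-2-\beta)^2+4\,(d-1)}-(d-2-\beta)}{2+\beta-\gamma}\,,\qquad\mbox{and let}\qquad\lambda_\star:=\min\Big\{\ell\,,\,\frac{n-1}{d-1}\Big\}\,.
\]
Notice that $\ell-1$ and $\lambda_\star-1$ have the sign of $\alpha_{\rm FS}-\alpha$.

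\begin{theorem}\label{Thm:Main}
Assume~\eqref{Range} and let $\lambda>0$.
\begin{itemize}
\item[\rm(i)] If $d\ge3$, Inequality~\eqref{Main} holds if and only if $\lambda\le\lambda_\star$.
\item[\rm(ii)] If $d=2$, it fails if $\lambda>\lambda_\star$, and it holds if $\lambda\le\lambda_\star$ and $\alpha^2\,\lambda\,(7\lambda-6)\le1$.
\end{itemize}
Under these sufficient conditions, equality with $\delta[f]<+\infty$ occurs only for $f=\pm f_\star$, up to a scaling.
\end{theorem}

The characterization of symmetry in~\cite{DZ} is the case $\lambda=1$. The other values of $\lambda$ improve on each of its two parts.
\begin{itemize}
\item[$\rhd$] \emph{Symmetry range.} If $d\ge3$ and $\alpha<\alpha_{\rm FS}$, we obtain the stability estimate
\[
\delta[f]\ge\min\Big\{\ell-1\,,\,\frac{n-d}{d-1}\Big\}\,\A[f]
\]
with its optimal constant. The first value is approached by small perturbations of $f_\star$, the second one by bumps which escape to infinity. Since $\A[f]\ge\nrm{\,|f|-\bar f\,}{2,\gamma}^2$, the deficit also controls the squared distance from $|f|$ to radial functions.
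\item[$\rhd$] \emph{Symmetry breaking range.} If $d\ge2$ and $\alpha>\alpha_{\rm FS}$, we obtain
\[
\int_{\R^d}f^2\log(f^2)\,|x|^{-\gamma}dx\le\mathscr C^\star_{\beta,\gamma}+\frac n2\,\log\nrm{\nabla f}{2,\beta}^2+(1-\ell)\,\A[f]
\]
and $1-\ell$ is optimal. Per unit of asymmetry, no function gains more than the linearly unstable mode, however far the parameters are from the threshold.
\item[$\rhd$] \emph{Dimension two.} The additional condition in~(ii) is satisfied by $\lambda=\lambda_\star$ if $\ell\le1+(n-2)/6$, and also if $\alpha^{-2}\ge(n-1)(7n-13)$. It cannot be dropped: we prove in Section~\ref{Sec:Optimality} that~\eqref{Main} is false for $\lambda=\lambda_\star$ if $n=3$ and $\alpha^2=1/6$. Between these two ranges we only have explicit bounds on the best~$\lambda$.
\end{itemize}

Next we consider the probability measure $d\mu:=f_\star^2\,|x|^{-\gamma}dx$. The Gaussian form of~\eqref{WLS} is known from~\cite{DZ} with its optimal constant if $\alpha\le\alpha_{\rm FS}$, but only up to an unknown additive defect otherwise. The following result has no restriction on the parameters.

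\begin{corollary}\label{Cor:Gauss}
Let $d\ge2$ and assume~\eqref{Range}. If $w\in\mathrm H^1_{\rm loc}(\R^d\setminus\{0\})$ and $\int_{\R^d}w^2\,d\mu=1$, then
\begin{equation}\label{GaussLSI}
\frac2{\alpha^2}\int_{\R^d}|\nabla w|^2\,|x|^{\gamma-\beta}\,d\mu\ge\min\{1,\ell\}\int_{\R^d}w^2\log(w^2)\,d\mu\,,
\end{equation}
and the constant $\min\{1,\ell\}$ is optimal.
\end{corollary}

For instance, with $\beta=\gamma=-k<0$, the logarithmic Sobolev constant of the probability measure proportional to $|x|^k\,e^{-|x|^2/2}\,dx$ is $\frac12\big(\sqrt{(d+k-2)^2+4\,(d-1)}-(d+k-2)\big)$. Our results do not give the value of $\mathscr C_{\beta,\gamma}$ itself when symmetry is broken.

\medskip Let us place these statements in the literature. Without weights, the inequality and its equality cases go back to~\cite{Gross,Carlen}; see~\cite{DEFFL,DS} for its stability. Homogeneous log-concave weights on convex cones, which do not include $|x|^k$ on $\R^d$, are treated in~\cite{BDK,LLR}. For Caffarelli-Kohn-Nirenberg inequalities, $\alpha_{\rm FS}$ was found by V.~Felli and M.~Schneider~\cite{FS} and shown to be the threshold of symmetry in~\cite{DEL,DELM}. More recently, the same threshold has been obtained for $\mathrm L^p$ norms of the gradient in~\cite{FLZ}, through a weighted isoperimetric inequality, and a parabolic approach on a weighted sphere has been developed in~\cite{BD}. Stability estimates in the symmetry range, which do not identify the best constants, are proved in~\cite{WW,FP}; see also~\cite{ZZ}, which covers some weighted logarithmic inequalities. In the symmetry breaking range, sharp \emph{asymptotic} rates for weighted fast diffusion equations are deduced from a spectral gap in~\cite{BDMN}. We are not aware of an earlier determination of the best constant in~\eqref{Main}, or in~\eqref{GaussLSI} for $\alpha>\alpha_{\rm FS}$.

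The proof of~\cite{DZ} applies the \emph{carr\'e du champ} method of~\cite{BE} on $\R^d$. We proceed differently and view $f^2$ as a radial density multiplied by a curve of probability densities on the sphere. Completing a square in the velocity of this curve brings in the \emph{varentropy}, a quantity familiar in information theory (see~\cite{FMW}). We control it by an inequality for which all von Mises-Fisher densities are optimal, and we are left with a one-dimensional problem which obeys a maximum principle. For $\lambda>1$ we also need an improvement of the logarithmic Sobolev inequality on the sphere of~\cite{MW}. For this we use the heat flow as in~\cite{BE,DEKL}, and the integral identities of~\cite{DEL,DZ}.

\medskip Section~\ref{Sec:Sphere} contains the two inequalities on the sphere. Theorem~\ref{Thm:Main} and Corollary~\ref{Cor:Gauss} are proved in Section~\ref{Sec:Proof}, and Section~\ref{Sec:Flow} deals with the weighted heat flow. An estimate of the Hessian is postponed to Appendix~\ref{App}.

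\section{Entropy, varentropy and Fisher information on the sphere}\label{Sec:Sphere}

From now on, $m:=d-1$. In this section, $\nabla$ and $\Delta$ act on $\Sp^m$, and a \emph{density} is a function $\rho\ge0$ such that $\int\rho\,d\omega=1$ and $\sqrt\rho\in\mathrm H^1(\Sp^m)$. Its entropy, varentropy and Fisher information are
\[
\sH:=\int\rho\log\rho\,d\omega\,,\qquad\sV:=\int\rho\,(\log\rho-\sH)^2\,d\omega\,,\qquad\sI:=4\int|\nabla\sqrt\rho\,|^2\,d\omega\,.
\]

\subsection{The von Mises-Fisher densities}

For $t\ge0$, let $\rho_t(\omega):=e^{t\,\omega_1-L(t)}$ with $L(t):=\log\int e^{t\,\omega_1}d\omega$. Since $\Delta\omega_1=-m\,\omega_1$, we have
\[
\sH[\rho_t]=h:=t\,L'-L\,,\qquad\sV[\rho_t]=v:=t^2L''\,,\qquad\sI[\rho_t]=m\,z\quad\mbox{with}\quad z:=t\,L'\,,
\]
and $L''+(L')^2+m\,L'/t=1$, which means that $v=t^2-z^2-m\,z$. The function $L$ is even and analytic, and $L=\frac{t^2}{2d}-\frac{t^4}{4d^2(d+2)}+O(t^6)$. Laplace's method gives
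\begin{equation}\label{Laplace}
z\sim t\quad\mbox{and}\quad h=\frac m2\,\log\frac t{2\pi e}+\log|\Sp^m|+o(1)\quad\mbox{as}\quad t\to+\infty\,.
\end{equation}
As $t\,\frac{dh}{dt}=v>0$ for $t>0$, we can regard $z$ and $v$ as smooth functions of $h\in[0,+\infty)$, and we shall do so. Using $t\,\frac{dz}{dt}=z+v$, we find that
\begin{gather}
z'=1+\frac zv\,,\qquad v'=2-m+m\,\frac zv-2\,z\,,\label{ODE}\\
z=2\,h+\frac{2\,h^2}{m+3}+O(h^3)\,,\qquad v=2\,h-\frac{6\,h^2}{m+3}+O(h^3)\,.\label{Taylor}
\end{gather}
Let us define
\begin{align*}
\Psi&:=m\,z-v-2\,(m-1)\,h\,,&z_\infty&:=m\,\big(e^{2h/m}-1\big)\,,\\
\Psi_\infty&:=m\,(z_\infty-2\,h)\,,&y&:=2\,h+\Psi_\infty-\Psi\,.
\end{align*}
These functions vanish at $h=0$ and satisfy
\begin{equation}\label{Relations}
\Psi'=2\,z\,,\quad\Psi_\infty'=2\,z_\infty\,,\quad y-v=m\,(z_\infty-z)\,,\quad y'=2+\tfrac2m\,(y-v)\,,\quad z_\infty'=2+\tfrac2m\,z_\infty\,.
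\end{equation}

\begin{lemma}\label{Lem:ODE}
For all $h>0$, we have:
\begin{itemize}
\item[\rm(a)] $z>v$, so that $z'>2$, $z>2\,h$, $\Psi>2\,h^2$ and $\Psi$ is convex;
\item[\rm(b)] $v\,(z_\infty'-1)>z_\infty$ and $z<z_\infty$, so that $\Psi<\Psi_\infty$;
\item[\rm(c)] if $m\ge2$, then $y<z$ and $v>1-e^{-z}$.
\end{itemize}
\end{lemma}

\begin{proof}
We repeatedly use the following fact: a function which is positive for small $h>0$, and has a positive derivative wherever it vanishes, is positive on $(0,+\infty)$.

(a) The function $z-v$ is positive for small $h$ by~\eqref{Taylor}. Where it vanishes, its derivative is $2\,z$.

(b) Let $\chi:=1/(z_\infty'-1)\in(0,1)$ and $v_\infty:=\chi\,z_\infty$. Then $1/v_\infty=1/z_\infty+2/m$, $v_\infty'=\chi+\chi^2$ and $v_\infty=2\,h-6\,h^2/m+O(h^3)$, so that $v>v_\infty$ for small $h$. The last two equations in~\eqref{Relations} show that $y\le z_\infty$. Where $v=v_\infty$, we therefore have
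\[
v'=2-m+m\,\frac z{z_\infty}=2-\frac{y-v}{z_\infty}\ge1+\chi>v_\infty'\,.
\]
Hence $v>v_\infty$. Next, $z<z_\infty$ for small $h$ by~\eqref{Taylor}, and where $z=z_\infty$ we have $z'<1+z_\infty/v_\infty=z_\infty'$.

(c) By~\eqref{ODE} and~\eqref{Relations},
\[
\Big(\frac m2-v\Big)'=m-2-\frac{2\,z}v\Big(\frac m2-v\Big)\,,\qquad(z-y)'=\frac2m\,(z-y)+(z-v)\Big(\frac1v-\frac2m\Big)\,.
\]
The first equation gives $v<m/2$, and the second one then gives $z>y$. Finally, let $F:=v-1+e^{-z}$. Then $F=\big(2-\frac8{m+3}\big)h^2+O(h^3)$ is positive for small $h$. Since $v'=(m-2)(z/v-1)+2\,(1-v)\,z/v$, we have $F'\ge e^{-z}(z/v-1)>0$ where $F=0$.
\end{proof}

\subsection{A sharp varentropy inequality}

\begin{proposition}\label{Prop:Var}
Let $m\ge1$. Every density on $\Sp^m$ satisfies
\[
\sI-\sV\ge2\,(m-1)\,\sH+\Psi(\sH)\,,
\]
with equality for $\rho=\rho_t$, for any $t\ge0$.
\end{proposition}

\begin{proof}
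Equality for $\rho_t$ is the definition of $\Psi$. Let us fix $h_0\ge0$ and minimize
\[
\mathcal G:=\sI-\sV-\big(2\,(m-1)+\Psi'(h_0)\big)\,\sH
\]
among densities $\rho=w^2$. For any $\varepsilon>0$, the functions $w^2\log w^2$ and $w^2(\log w^2)^2$ are $O(1+|w|^{2+\varepsilon})$. By the Gagliardo-Nirenberg inequality and Rellich's theorem, there is a minimizer $w\ge0$. Symmetric decreasing rearrangement on the sphere preserves $\sH$ and $\sV$ and does not increase $\sI$ (see~\cite[Chapter~7]{Baernstein}). We may thus assume that $w$ is a nonincreasing function of $\theta:=\arccos\omega_1\in[0,\pi]$. It solves
\[
-\,4\,\Delta w=w\,\big((\log w^2)^2+c_1\log w^2+c_2\big)
\]
for some constants $c_1$ and $c_2$. The right-hand side is subcritical and locally H\"older continuous in $w$, so that $w\in C^2$. The last factor is bounded from below. Hence $w$ is positive by the strong maximum principle, and smooth. For a suitable constant $c$, the function $p:=\log\rho+c$ solves
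\begin{equation}\label{ELp}
2\,(\Delta p+m\,p)+|\nabla p|^2+p^2=\mbox{constant}\,.
\end{equation}

With primes denoting derivatives in $\theta$, let $a:=p''+p$ and $b:=p'\cot\theta+p$. These functions are continuous on $[0,\pi]$ and coincide at the end points. Moreover $\tau:=\Delta p+m\,p=a+(m-1)\,b$. Differentiating $b$ and~\eqref{ELp}, we get
\begin{equation}\label{System}
b'=(a-b)\cot\theta\,,\qquad a'+p'\,a=(m-1)\,(b-a)\cot\theta\,.
\end{equation}
This linear system is cooperative on $(0,\pi/2]$. If $a(0)\neq0$, then $a$ and $b$ keep the strict sign of $a(0)$ on $[0,\pi/2]$. If $a(0)=0$, then $a$ and $\tau$ vanish on $[0,\pi/2]$ by Gronwall's lemma, because $\big(a^2+(m-1)\,b^2\big)'\le-\,2\,p'a^2$ on this interval. The same argument applies on $[\pi/2,\pi]$, starting from $\pi$. We conclude that $\tau$ is everywhere positive, everywhere negative, or identically zero, according to the sign of $a(\pi/2)$.

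We now use two identities of Kazdan-Warner type~\cite{KW}. First, $\int\tau\,\omega_1\,d\omega=0$ because $\Delta\omega_1=-m\,\omega_1$. Second, \eqref{System} gives $(e^p\,a\,\sin^m\theta)'=e^p\,\tau\cos\theta\,\sin^{m-1}\theta$, so that $\int e^p\,\tau\,\omega_1\,d\omega=0$. Hence
\[
\int\big(e^p-e^{p(\pi/2)}\big)\,\omega_1\,\tau\,d\omega=0\,,
\]
where $(e^p-e^{p(\pi/2)})\,\omega_1\ge0$ by monotonicity. Either $p$ is constant, or $\tau\equiv0$ and $p$ is a multiple of $\omega_1$. In both cases $\rho=\rho_t$ for some $t\ge0$. With $h=\sH[\rho_t]$, the convexity of $\Psi$ gives
\[
\min\mathcal G=\Psi(h)-\Psi'(h_0)\,h\ge\Psi(h_0)-\Psi'(h_0)\,h_0\,.
\]
The result for a given density follows by taking $h_0$ equal to its entropy.
\end{proof}

\subsection{An improved logarithmic Sobolev inequality}

\begin{proposition}\label{Prop:LSI}
Let $b_1:=6$, and $b_m:=1$ if $m\ge2$. Every density $\rho\not\equiv1$ on $\Sp^m$ satisfies
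\[
\sI-2\,m\,\sH>\frac m{b_m}\,\big(\Psi_\infty-\Psi\big)(\sH)>0\,.
\]
\end{proposition}

\begin{proof}
The second inequality is Lemma~\ref{Lem:ODE}\,(b). Let $h(s)$ and $m\,\sx(s)$ be the entropy and the Fisher information of $e^p:=e^{s\Delta}\rho$. They are positive, smooth for $s>0$, and tend to $0$ as $s\to+\infty$. They are also continuous at $s=0$; for $\sx$, this is because $\sI$ is convex, rotation invariant and lower semicontinuous. With $\langle\cdot\rangle$ denoting the integral against $e^p\,d\omega$, the computation of Bakry and \'Emery reads
\begin{equation}\label{BE}
\frac{dh}{ds}=-\,m\,\sx\,,\qquad\frac{d\sx}{ds}=-\,\frac2m\,\big\langle\|\Hess p\|^2\big\rangle-2\,(m-1)\,\sx\,.
\end{equation}

Assume first that $m\ge2$. We have to prove that $G:=e^{-2h/m}\big(\sx-y(h)\big)$ is positive at $s=0$. By Lemma~\ref{Lem:Hess} in Appendix~\ref{App}, $\langle\|\Hess p\|^2\rangle\ge m\,\sx\,(\sx+e^{-\sx})$. Together with~\eqref{Relations} and~\eqref{BE}, this gives
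\[
\frac{dG}{ds}\le-\,2\,\sx\,e^{-2h/m}\,\big(e^{-\sx}-1+v(h)\big)\,.
\]
By Lemma~\ref{Lem:ODE}\,(c), the right-hand side is negative if $\sx<z(h)$, and this open condition holds whenever $G\le0$. If $G(0)\le0$, then $G$ is negative and decreasing on $(0,+\infty)$, which contradicts $G(s)\to0$.

If $m=1$, we use an identity of~\cite[Section~2.4]{DZ}. With $w=e^{p/2}$, an integration by parts and the Poincar\'e inequality give
\[
\langle p_{\theta\theta}^2\rangle=4\int w_{\theta\theta}^2\,d\omega+\frac1{12}\,\langle p_\theta^4\rangle\ge\sx+\frac{\sx^2}{12}\,.
\]
We also have $\langle p_{\theta\theta}^2\rangle\ge\langle p_{\theta\theta}\rangle^2=\sx^2$. As a function of $\sigma:=2\,h$, $\sx$ thus satisfies $\frac{d\sx}{d\sigma}\ge\max\{1+\sx/12,\sx\}$. Hence $\sx\ge\sigma+\sigma^2/24$, and $\sx\ge\frac{25}{24}\,e^{\sigma-1}$ if $\sigma\ge1$. On the other hand, $\Psi_\infty-\Psi\le E:=e^\sigma-1-\sigma-\sigma^2/2$ by Lemma~\ref{Lem:ODE}\,(a). If $\sigma\le1$, then $E\le(e-\frac52)\,\sigma^2<6\,(\sx-\sigma)$. If $\sigma=1+\xi$ with $\xi\ge0$, then
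\[
6\,(\sx-\sigma)-E\ge\big(\tfrac{25}4-e\big)\,e^\xi-\tfrac72-4\,\xi+\tfrac12\,\xi^2\ge0.03-0.47\,\xi+2.26\,\xi^2>0\,.\qedhere
\]
\end{proof}

\section{The inequality with an asymmetry term and its optimality}\label{Sec:Proof}

As in~\cite{DEL,DZ}, we use the variables $r=|x|^\alpha$ and $\omega=x/|x|$. Let
\[
\kappa:=\alpha^{-2}\,,\qquad|\D w|^2:=(\partial_rw)^2+\frac\kappa{r^2}\,|\nabla_\omega w|^2\,,\qquad d\nu:=N_n^{-1}\,r^{n-1}\,e^{-r^2/2}\,dr\,,
\]
with $N_n=2^{n/2-1}\,\Gamma(n/2)$. Then $|x|^{-\gamma}dx=\alpha^{-1}|\Sp^m|\,r^{n-1}dr\,d\omega$, $|x|^{\gamma-\beta}|\nabla w|^2=\alpha^2|\D w|^2$ and $d\mu=d\nu\,d\omega$. We write $\Ent_\nu(u)=\int u\log\big(u/\!\int u\,d\nu\big)\,d\nu$.

\subsection{A radial inequality}

We say that a smooth function $\Theta$ on $[0,+\infty)$ is \emph{admissible} if $\Theta(0)=\Theta'(0)=0$ and if $Z:=\Theta'/2$ satisfies
\begin{equation}\label{Adm}
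Z'\ge2\quad\mbox{and}\quad(Z'-1)\,W\ge Z\,,\quad\mbox{where}\quad W(k):=(n-1)\,\big(Z(k)-2\,k\big)+2\,k-\Theta(k)\,.
\end{equation}
To such a function we associate
\[
\Lambda(q):=\min_{k\ge0}\big(q^2-2\,q\,k+\Theta(k)\big)\,,\qquad q\in\R\,.
\]
The minimum is achieved only at $k(q)=Z^{-1}(q_+)$. Hence $\Lambda'(q)=2\,(q-k(q))$, $1\le\Lambda''\le2$ away from $q=0$, and $q^2/2\le\Lambda(q)\le q^2$. Moreover $\Lambda(q)=q^2$ if and only if $q\le0$.

\begin{lemma}\label{Lem:Radial}
Let $\Theta$ be admissible. If $u$ is smooth and positive on $(0,+\infty)$, and constant near $0$ and near $+\infty$, then
\[
\int_0^\infty\Lambda\Big(\frac{r\,u'}u\Big)\,\frac u{r^2}\,d\nu\ge2\,\Ent_\nu(u)\,.
\]
\end{lemma}

\begin{proof}
It is enough to prove the inequality for the normalized restriction $\tilde\nu$ of $\nu$ to an arbitrary interval $[R_1,R_2]\subset(0,+\infty)$. Given $\varepsilon>0$, we minimize
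\[
\mathcal F_\varepsilon[u]:=\int\Big(\Lambda(q)\,\frac u{r^2}-2\,u\log u+\frac\varepsilon u\Big)\,d\tilde\nu\,,\qquad q:=\frac{r\,u'}u\,,
\]
among positive functions $u\in\mathrm H^1(R_1,R_2)$ such that $\int u\,d\tilde\nu=1$. Since $\int u\log u\,d\tilde\nu\le\log\max u$, along a minimizing sequence $\sqrt u$ is bounded in $\mathrm H^1$ and $1/u$ is bounded in $\mathrm L^1$. If $r_0$ is a minimum point of $u$, then $u(r)\le2\,u(r_0)+C\,|r-r_0|$, so that $u$ is uniformly bounded from below. As $\Lambda$ is convex, there is a positive minimizer. Let $P:=\Lambda'(q)/2$, which has the sign of $q$. The Euler-Lagrange equation shows that $P\in C^1([R_1,R_2])$, $P(R_1)=P(R_2)=0$, and
\[
\frac{\Lambda(q)}{r^2}-\frac{2\,P'}r-2\,P\,\frac{q+n-2}{r^2}+2\,P=2\log u+\frac\varepsilon{u^2}+c\,.
\]
With $Y:=2\,(r\,P'-q)/r^2$ and $T:=2\,q+2\,(q+n-2)\,P-\Lambda(q)$, this reads
\[
Y=-\,\frac T{r^2}+2\,P-2\log u-\frac\varepsilon{u^2}-c\,.
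\]
Where $q\neq0$, $T$ is a smooth function of $P$, with derivative $T_P=2\,\frac{dq}{dP}+2\,(q+n-2)$. Differentiating and using $P'=q/r+r\,Y/2$, we obtain
\begin{equation}\label{EqY}
Y'=\Big(r-\frac{T_P}{2\,r}\Big)\,Y+\frac{2\,T-q\,T_P}{r^3}+\frac{2\,\varepsilon\,q}{r\,u^2}\,.
\end{equation}
If $q<0$, then $P=q$ and $2\,T-q\,T_P=2\,(n-1)\,q<0$. If $q=Z(k)>0$, then $T=q^2+(n-1)\,q+W(k)$ and $\frac{dq}{dP}=1+\frac1{Z'-1}$, so that
\[
2\,T-q\,T_P=2\,\Big(W-\frac Z{Z'-1}\Big)\ge0
\]
by~\eqref{Adm}. Suppose that $(r_1,r_2)$ is a component of $\{q>0\}$. Then $P$ vanishes at both ends, and $Y(r_1)\ge0\ge Y(r_2)$. By~\eqref{EqY}, $Y'>\phi\,Y$ on $(r_1,r_2)$ for a bounded function $\phi$, which is a contradiction. The set $\{q<0\}$ is empty for the same reason. The minimizer is therefore $u\equiv1$, which means that $\mathcal F_\varepsilon\ge\varepsilon$. We conclude by letting $\varepsilon\to0$ with $u$ fixed.
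\end{proof}

\subsection{Coupling of the radial and angular variables}\label{Sec:Coupling}

In this subsection and the next one, $\lambda$ satisfies the sufficient conditions of Theorem~\ref{Thm:Main}, that is,
\begin{equation}\label{Cond}
\lambda\,(\lambda+n-2)\le\kappa\,m\,,\qquad0<\lambda\,m\le n-1\,,\qquad\mbox{and}\quad\kappa-\lambda^2\ge6\,\lambda\,(\lambda-1)\ \mbox{ if }\ m=1\,.
\end{equation}
We define $\Theta$, and a functional $\sQ$ on densities, by
\[
\Theta(\lambda\,h):=\lambda^2\,\Psi(h)+\lambda\,(\lambda-1)_+\,(\Psi_\infty-\Psi)(h)\,,\qquad\sQ:=\kappa\,\sI-\lambda^2\,\sV-2\,\lambda\,(n-2)\,\sH\,.
\]

\begin{lemma}\label{Lem:Theta}
The function $\Theta$ is admissible, and $\sQ>\Theta(\lambda\,\sH)$ for every density $\rho\not\equiv1$.
\end{lemma}

\begin{proof}
We evaluate $Z$, $Z'$ and $W$ at $k=\lambda\,h$, and use Lemma~\ref{Lem:ODE} and the identity $m\,(z-2\,h)+2\,h-\Psi=v$. If $\lambda\le1$, then $Z=\lambda\,z$, $Z'=z'\ge2$ and
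\[
W=\lambda\,\big((n-1)(z-2\,h)+2\,h-\lambda\,\Psi\big)\ge\lambda\,v\,,
\]
so that~\eqref{Adm} follows from $(z'-1)\,v=z$. If $\lambda>1$, then $Z=z+(\lambda-1)\,z_\infty$ and $\lambda\,Z'=z'+(\lambda-1)\,z_\infty'\ge2\,\lambda$. Since $n-1\ge\lambda\,m$, we have
\[
W\ge\lambda\,\big(m\,(z-2\,h)+2\,h-\Psi\big)+\lambda\,(\lambda-1)\,\big(m\,(z_\infty-2\,h)-\Psi_\infty\big)=\lambda\,v\,.
\]
Hence $(Z'-1)\,W\ge v\,(z'-1)+(\lambda-1)\,v\,(z_\infty'-1)\ge Z$, and $\Theta$ is admissible.

Next we write
\[
\sQ=\lambda^2\,\big(\sI-\sV-2\,(m-1)\,\sH\big)+(\kappa-\lambda^2)\,(\sI-2\,m\,\sH)+2\,\big(\kappa\,m-\lambda\,(\lambda+n-2)\big)\,\sH\,.
\]
The first term is at least $\lambda^2\,\Psi(\sH)$ by Proposition~\ref{Prop:Var}, and the last one is nonnegative. By~\eqref{Cond},
\[
m\,(\kappa-\lambda^2)\ge\lambda\,\big(n-2-(m-1)\,\lambda\big)=\lambda\,(\lambda-1)+\lambda\,(n-1-\lambda\,m)\,.
\]
If $\lambda\le1$, this is at least $\lambda\,(n-d)>0$. If $\lambda>1$, we get $m\,(\kappa-\lambda^2)\ge b_m\,\lambda\,(\lambda-1)$, using the last condition in~\eqref{Cond} when $m=1$. In both cases Proposition~\ref{Prop:LSI}, applied to the second term, completes the proof.
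\end{proof}

To a function $w(r,\omega)$ we associate $u(r):=\int w^2\,d\omega$. Where $u>0$, we also define $q:=r\,u'/u$, the density $\rho:=w(r,\cdot)^2/u(r)$, and
\[
\sR:=q^2-2\,\lambda\,q\,\sH[\rho]+\sQ[\rho]-\Lambda(q)\,.
\]
By Lemma~\ref{Lem:Theta} and the definition of $\Lambda$,
\begin{equation}\label{Rem}
\sR\ge0\,,\quad\mbox{with equality only if}\quad\rho\equiv1\quad\mbox{and}\quad q\le0\,.
\end{equation}

\begin{proposition}\label{Prop:Gauss}
If $w$ is an $\mathrm H^1$ function with compact support in $(0,+\infty)\times\Sp^m$, then
\begin{equation}\label{Key}
2\int|\D w|^2\,d\mu\ge\Ent_\nu(u)+\lambda\int u\,\sH\,d\nu+\frac12\int\frac{u\,\sR}{r^2}\,d\nu\,.
\end{equation}
\end{proposition}

\begin{proof}
We first consider a function $w$ which is smooth, positive, and constant outside a compact set. Since $\int\partial_r\rho\,d\omega=0$, we have
\[
4\int|\D w|^2\,d\omega=u\,\Big(\frac{q^2+\kappa\,\sI}{r^2}+\int\rho\,(\partial_r\log\rho)^2\,d\omega\Big)\quad\mbox{and}\quad\frac{d\sH}{dr}=\int\partial_r\rho\,(\log\rho-\sH)\,d\omega\,.
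\]
Expanding the square of $\partial_r\log\rho-\frac\lambda r\,(\log\rho-\sH)$ gives
\[
\int\rho\,(\partial_r\log\rho)^2\,d\omega\ge\frac{2\,\lambda}r\,\frac{d\sH}{dr}-\frac{\lambda^2}{r^2}\,\sV\,.
\]
As $\sH$ has compact support in $r$, an integration by parts shows that
\[
\int\frac ur\,\frac{d\sH}{dr}\,d\nu=\int u\,\sH\,\Big(1-\frac{q+n-2}{r^2}\Big)\,d\nu\,.
\]
Altogether,
\[
4\int|\D w|^2\,d\mu\ge2\,\lambda\int u\,\sH\,d\nu+\int\big(\Lambda(q)+\sR\big)\,\frac u{r^2}\,d\nu\,,
\]
and~\eqref{Key} follows from Lemma~\ref{Lem:Radial}.

For $w$ as in the statement, take smooth functions $\tilde w_j\to w$ in $\mathrm H^1$, supported in a fixed compact set. Then $(\tilde w_j^2+1/j)^{1/2}$ converges to $|w|$ in $\mathrm H^1(d\mu)$, and in $\mathrm L^{2+\varepsilon}(d\mu)$ for some $\varepsilon>0$. The first three terms in~\eqref{Key} converge. Along a subsequence, $\sR$ converges for almost every $r$ such that $u(r)>0$, and Fatou's lemma applies to the last term.
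\end{proof}

\subsection{The Euclidean inequality and its equality cases}\label{Sec:Euclid}

Let $f=f_\star\,w$ with $\nrm f{2,\gamma}=1$, and let $X:=4\,\nrm{\nabla f}{2,\beta}^2/(n\,\alpha^2)$. If $w$ has compact support, an integration by parts gives
\begin{equation}\label{Ground}
\frac n2\,X=2\int|\D w|^2\,d\mu+\int\Big(n-\frac{r^2}2\Big)\,w^2\,d\mu\,,
\end{equation}
and consequently
\begin{equation}\label{Identity}
\delta[f]+\frac n2\,(X-1-\log X)=2\int|\D w|^2\,d\mu-\int w^2\log(w^2)\,d\mu\,.
\end{equation}
Moreover $\A[f]=\int u\,\sH\,d\nu$ and $\int w^2\log(w^2)\,d\mu=\Ent_\nu(u)+\A[f]$. Hence~\eqref{Key} becomes
\begin{equation}\label{KeyEuclid}
\delta[f]+\frac n2\,(X-1-\log X)\ge(\lambda-1)\,\A[f]+\frac12\int\frac{u\,\sR}{r^2}\,d\nu\,.
\end{equation}

Let now $f\in\mathrm H^1_{\beta,\gamma}$ with $\nrm f{2,\gamma}=1$. The positive part of $f^2\log f^2$ is integrable against $|x|^{-\gamma}dx$, since $|f|^{2n/(n-2)}$ is, by~\cite{CKN}. We may assume that $\delta[f]<+\infty$, and that $\A[f]<+\infty$ if $\lambda<1$, as there is nothing to prove otherwise. Let $\chi_j(r)\uparrow1$ be standard cut-off functions, equal to $1$ on $[2^{-j},2^j]$ and supported in $[2^{-j-1},2^{j+1}]$. Since $n>2$, Hardy's inequality shows that $\chi_jf\to f$ in $\mathrm H^1_{\beta,\gamma}$. We apply~\eqref{KeyEuclid} to $\chi_jf/\nrm{\chi_jf}{2,\gamma}$. The entropy converges by dominated convergence. The cut-off does not change $\rho$, so that the asymmetry converges by monotone convergence. Fatou's lemma applies to the last term. Thus~\eqref{KeyEuclid} holds for $f$. The same approximation extends~\eqref{Ground} and~\eqref{Identity} to all $f$ such that $\int r^2\,u\,d\nu<+\infty$.

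Up to a scaling, we can assume that $X=1$, and~\eqref{Main} follows. In case of equality, \eqref{Rem} shows that $|w|$ is radial and nonincreasing. In particular $\int r^2\,u\,d\nu$ is finite. By~\eqref{Ground} and Chebyshev's inequality for monotone functions,
\[
4\int|\D w|^2\,d\mu=\int(r^2-n)\,u\,d\nu\le\int(r^2-n)\,d\nu\int u\,d\nu=0\,.
\]
Hence $w=\pm1$ and $f=\pm f_\star$.

\subsection{Optimality}\label{Sec:Optimality}

Assume that~\eqref{Main} holds for some $\lambda>0$. Two families of test functions show that $\lambda\le\lambda_\star$.

\medskip\noindent$\rhd$ \emph{Linearization.} This is the test of~\cite{FS,DZ}. Let $w$ be proportional to $1+\varepsilon\,\varphi$, where $\varphi=\chi(r)\,\omega_1$ and $\chi\in C_c^\infty(0,+\infty)$. Both $\A[f]$ and $\int w^2\log(w^2)\,d\mu$ are equal to $2\,\varepsilon^2\int\varphi^2\,d\mu+o(\varepsilon^2)$. Since $X-1-\log X\ge0$, \eqref{Identity} gives $\int|\D\varphi|^2\,d\mu\ge\lambda\int\varphi^2\,d\mu$. By approximation this also holds for $\varphi=r^\ell\,\omega_1$, which solves $-\mathcal L\varphi=\ell\,\varphi$, where
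\[
\mathcal L:=\partial_r^2+\Big(\frac{n-1}r-r\Big)\,\partial_r+\frac\kappa{r^2}\,\Delta_\omega
\]
is the generator of the form $\int|\D\varphi|^2\,d\mu$. Hence $\lambda\le\ell$.

\medskip\noindent$\rhd$ \emph{Escape to infinity.} Fix $\tau>0$ and $\psi\in C_c^\infty(\R)$ such that $\int\psi^2=1$. For large $s$, let
\[
f=\big(\alpha^{-1}|\Sp^m|\,r^{n-1}\big)^{-1/2}\,\psi(r-s)\,\sqrt{\rho_t(\omega)}\quad\mbox{with}\quad t=\tau\,s^2\,.
\]
Then $\nrm f{2,\gamma}=1$ and $\A[f]=\sH[\rho_t]$. As $s\to+\infty$, we have $n\,X\to4\int(\psi')^2+\kappa\,m\,\tau$ by~\eqref{Laplace}, and
\begin{equation}\label{Far}
\delta[f]-(\lambda-1)\,\A[f]=\frac n2\,\log\frac Xe-\log N_n-\int\psi^2\log\psi^2+(n-1)\log s-\lambda\,\sH[\rho_t]+o(1)\,.
\end{equation}
By~\eqref{Laplace} again, the right-hand side is $(n-1-\lambda\,m)\log s+O(1)$. Hence $\lambda\le(n-1)/m$, and the proof of Theorem~\ref{Thm:Main} is complete.\qed

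\medskip The second family also provides the counterexample announced in Section~\ref{Sec:Intro}. Let $d=2$, $n=3$ and $\kappa=6$, so that $\lambda_\star=\ell=2$. Take $\lambda=2$ and $\tau=1/3$, and let $\psi^2$ approach the standard Gaussian density by truncation. Then the limit of $X$ approaches $1$, and the limit of~\eqref{Far} approaches
\[
-\frac32-\frac12\,\log\frac\pi2+\frac12\,\log(2\pi e)-\log\frac{2\pi}{3\,e}=\log\frac3\pi<0\,.
\]

\begin{proof}[Proof of Corollary~\ref{Cor:Gauss}]
The number $\lambda=\min\{1,\ell\}$ satisfies~\eqref{Cond} for all $d\ge2$. As $\Ent_\nu(u)\ge\lambda\,\Ent_\nu(u)$, Proposition~\ref{Prop:Gauss} gives~\eqref{GaussLSI} for compactly supported functions. The general case follows by using the cut-off functions $\chi_j$ and Fatou's lemma. The above linearization shows that the constant cannot exceed $\ell$. If $w^2=\sigma^{-n/2}\,e^{(1-1/\sigma)\,r^2/2}$, the left-hand side of~\eqref{GaussLSI} is $\frac n2\,(\sigma-1)^2/\sigma$ and the entropy is $\frac n2\,(\sigma-1-\log\sigma)$. Letting $\sigma\to+\infty$ shows that the constant cannot exceed $1$.
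\end{proof}

\section{Consequences for the weighted heat flow}\label{Sec:Flow}

Let $F$ be the semigroup solution of
\[
\frac{\partial F}{\partial t}=|x|^\gamma\,\nabla\cdot\big(|x|^{-\beta}\,\nabla F\big)
\]
with initial datum $F_0\ge0$ such that $\int_{\R^d}F_0\,|x|^{-\gamma}dx=1$. With $R(t)^2=1+2\,\alpha^2\,t$, the solution with initial datum $f_\star^2$ is $F_\star=c_\star^2\,R^{-n}\,e^{-r^2/(2R^2)}$. The convergence of $F$ to $F_\star$ is estimated in~\cite[Section~4.1]{DZ} in the symmetry range. We can now cover all parameters.

\begin{corollary}
Let $d\ge2$, assume~\eqref{Range} and let $\lambda_0:=\min\{1,\ell\}$. Then
\[
\int_{\R^d}F\log\frac F{F_\star}\,|x|^{-\gamma}dx\le\big(1+2\,\alpha^2\,t\big)^{-\lambda_0}\int_{\R^d}F_0\log\frac{F_0}{f_\star^2}\,|x|^{-\gamma}dx\qquad\forall\,t\ge0\,.
\]
Moreover, for $1<p<q<+\infty$, $e^{s\mathcal L}$ is a contraction from $\mathrm L^p(d\mu)$ to $\mathrm L^q(d\mu)$ if $e^{2\lambda_0s}\ge(q-1)/(p-1)$. In neither statement can $\lambda_0$ be replaced by a larger number.
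\end{corollary}

\begin{proof}
If we write $F/F_\star=U(\log R,r/R,\omega)$, then $\partial_sU=\mathcal LU$. The logarithmic Sobolev inequality~\eqref{GaussLSI} with a constant $\lambda$ is equivalent to the decay of the entropy by the factor $e^{-2\lambda s}$ along $e^{s\mathcal L}$, and also to the hypercontractivity estimates with this value of $\lambda$: see~\cite{Gross} and~\cite[Section~5.2]{BGL}. It remains to apply Corollary~\ref{Cor:Gauss}.
\end{proof}

\appendix
\section{An estimate of the Hessian on the sphere}\label{App}

\begin{lemma}\label{Lem:Hess}
Let $m\ge2$, let $e^p$ be a smooth positive density on $\Sp^m$, and let $\sx=\sI/m$. With $\langle\cdot\rangle$ denoting the integral against $e^p\,d\omega$, we have
\[
\big\langle\|\Hess p\|^2\big\rangle\ge m\,\sx\,\big(\sx+e^{-\sx}\big)\,.
\]
\end{lemma}

\begin{proof}
The functions $\xi:=\Delta p/m+\sx$ and $\eta:=|\nabla p|^2/m-\sx$ satisfy $\langle\xi\rangle=\langle\eta\rangle=0$. Let $\mathrm L$ be the trace free part of $\Hess p$, and let
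\[
A:=\langle\xi^2\rangle\,,\quad B:=\langle\eta^2\rangle\,,\quad C:=\langle\xi\,\eta\rangle\,,\quad N:=\frac{\langle\|\mathrm L\|^2\rangle}{m\,(m-1)}\,,\quad M:=-\,\frac{\langle\mathrm L(\nabla p,\nabla p)\rangle}{m\,(m-1)}\,.
\]
Then $\langle\|\Hess p\|^2\rangle=m\,(\sx^2+S)$ with $S:=A+(m-1)\,N$, and we have to show that $S\ge\sx\,e^{-\sx}$. The trace free part of $\nabla p\otimes\nabla p$ has squared norm $\frac{m-1}m\,|\nabla p|^4$, so that
\[
C^2\le A\,B\quad\mbox{and}\quad M^2\le N\,(B+\sx^2)
\]
by the Cauchy-Schwarz inequality. We integrate the divergences of $e^p\,(\Delta p\,\nabla p-\Hess p\,\nabla p)$ and of $e^p\,|\nabla p|^2\,\nabla p$. As the Ricci curvature is $m-1$, this gives
\begin{align*}
&\big\langle(\Delta p)^2-\|\Hess p\|^2-(m-1)\,|\nabla p|^2+\Delta p\,|\nabla p|^2-\Hess p\,(\nabla p,\nabla p)\big\rangle=0\,,\\
&\big\langle|\nabla p|^4+\Delta p\,|\nabla p|^2+2\Hess p\,(\nabla p,\nabla p)\big\rangle=0\,,
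\end{align*}
that is,
\[
A-N+C+M=\sx\,,\qquad m\,B+(m+2)\,C-2\,(m-1)\,M=2\,\sx^2\,.
\]
For $0<K\le1\le J$ and $c_m:=1+2\,K\,\frac{m-1}{m+2}$, we deduce that
\[
\sx-\frac{2\,K}{m+2}\,\sx^2=A-N+(1-K)\,C+c_m\,M-\frac{K\,m}{m+2}\,B\,.
\]
We estimate the cross terms by
\[
(1-K)\,C\le(J-1)\,A+k_1\,B\,,\qquad c_m\,M\le\big(J\,(m-1)+1\big)\,N+\frac{c_m^2\,(B+\sx^2)}{4\,\big(J\,(m-1)+1\big)}\,,
\]
where $k_1:=\frac{(1-K)^2}{4\,(J-1)}$ if $J>1$, and $k_1:=0$ if $K=J=1$. The logarithmic derivative of $c_m^2/(J\,(m-1)+1)$ with respect to $m$ is at most $\frac4{m\,(m+2)}-\frac1m\le0$. The coefficient of $B+\sx^2$ is therefore at most its value for $m=2$, which is $k_2:=\frac{(2+K)^2}{16\,(J+1)}$. Hence
\[
S\ge\frac\sx J\,\Big(1-\big(\tfrac K2+k_2\big)\,\sx\Big)\qquad\mbox{whenever}\qquad k_1+k_2\le\frac K2\,.
\]

If $J=1/K$, then $k_1+k_2=\frac K2-\frac{K^2}4+\frac{K^3}{16\,(1+K)}\le\frac K2$ and $k_2\le\frac9{32}\,K$, so that $S\ge K\,\sx\,(1-\frac{25}{32}\,K\,\sx)$. For $\sx\ge7/4$, the choice $K=16/(25\,\sx)$ gives $S\ge8/25>\frac74\,e^{-7/4}\ge\sx\,e^{-\sx}$. For $\sx\le7/4$, we use the following three choices.
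\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|c}
K&J&k_1&k_2&\mbox{lower bound on }S/\sx&\mbox{range of }\sx\\\hline
1&1&0&9/32&1-\frac{25}{32}\,\sx&[0,\frac12]\\
7/10&7/6&0.135&<0.211&\frac67\,\big(1-\frac9{16}\,\sx\big)&[\frac12,1]\\
1/2&13/8&0.1&<0.149&\frac8{13}\,\big(1-\frac25\,\sx\big)&[1,\frac74]
\end{array}
\]
At the end points of their ranges, these affine functions take the values $(1,\frac{39}{64})$, $(\frac{69}{112},\frac38)$ and $(\frac{24}{65},\frac{12}{65})$. Since $e^{-1/2}<0.607$, $e^{-1}<0.368$ and $e^{-7/4}<0.174$, they dominate $e^{-\sx}$ at the end points, and hence on the whole ranges by convexity.
\end{proof}

\end{document}
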